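\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

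\begin{document}

\title{On symplectic fibrations and the 4-6 question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $h$-principle that makes all leaves of a foliation of a closed symplectic manifold symplectic by a single ambient isotopy. It holds whenever the leaves have less than half the ambient dimension and, under a non-coisotropy condition, in any codimension at least three. It follows that the stabilisation $X\times S^2$ of a closed simply-connected symplectic $4$-manifold is fibred by symplectic spheres over every smooth manifold homeomorphic to $X$, symplectic or not, with a symplectic connection arbitrarily close to the trivial one. After two stabilisations, exotic copies of $X$ also occur as fibres. Thus two fibred versions of the open direction of Donaldson's 4-6 question have a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

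\subsection{Main results}
Write $\sigma$ for the standard area form on $S^2$ and call $(X\times S^2,\omega\oplus\sigma)$ the \emph{stabilisation} of a closed symplectic $4$-manifold $(X,\omega)$. Donaldson's 4-6 question, \cite[\S 14.1]{MS17}, compares the smooth type of $X$ with the deformation class of its stabilisation. Hirschi and Wang, \cite{HW23}, disproved one of its two implications. The other one is open.

\medskip
\noindent\textbf{Question}: \textit{If two homeomorphic closed symplectic $4$-manifolds have deformation equivalent stabilisations, are they diffeomorphic?}
\medskip

The geometric reason to hope so is that $X$ is visible in its stabilisation in two ways. It is the base of a fibration by symplectic spheres, and it is the fibre of a symplectic fibration over $S^2$. Our first result says that the first description retains nothing of the smooth structure, even if the fibration is required to be almost a product.

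\begin{mainthm}\label{thm:base}
Let $(X,\omega)$ be a closed simply-connected symplectic $4$-manifold and let $Y$ be a closed smooth $4$-manifold. Fix a Riemannian metric on $Y\times S^2$. The following are equivalent.
\begin{enumerate}[\normalfont a)]
\item $Y$ is homeomorphic to $X$.
\item There is a diffeomorphism $\Phi\colon Y\times S^2\to X\times S^2$ such that $\Phi^*(\omega\oplus\sigma)$ restricts to $\sigma$ on every sphere $\{y\}\times S^2$.
\item For every $\eps>0$ there is a diffeomorphism $\Phi\colon Y\times S^2\to X\times S^2$ such that
\begin{equation}\label{eq:almost-product}
\bigl|\iota_v\bigl(\Phi^*(\omega\oplus\sigma)-\sigma\bigr)\bigr|\leq\eps|v|
\end{equation}
for every vector $v$ tangent to the factor $S^2$.
\end{enumerate}
\end{mainthm}

Inequality \eqref{eq:almost-product} implies that the spheres are symplectic and that their symplectic orthogonal complement is uniformly close to $TY$. One cannot take $\eps=0$. In that case $\Phi^*(\omega\oplus\sigma)-\sigma$ would be the pullback of a symplectic form on $Y$, and $\Phi$ would be a symplectomorphism of stabilisations. However, Theorem \ref{thm:base} applies to $X=K3\#\overline{\CP^2}$ and $Y=3\CP^2\#20\overline{\CP^2}$, which has no symplectic structure by \cite{Tau94}.

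The second description of $X$ fails after one more stabilisation.

\begin{mainthm}\label{thm:fibre}
Let $(X_0,\omega_0)$ and $(X_1,\omega_1)$ be closed simply-connected symplectic $4$-manifolds, and suppose some homeomorphism identifies their symplectic classes and their first Chern classes. Then for every $k\geq2$ there is a diffeomorphism
$$\Phi\colon X_1\times(S^2)^k\to X_0\times(S^2)^k$$
such that $\Phi^*(\omega_0\oplus\sigma^{\oplus k})$ restricts to $\omega_1$ on every slice $X_1\times\{z\}$. The hypothesis holds for any two members of an infinite family of pairwise non-diffeomorphic manifolds, and for distinct members the conclusion is false when $k=1$.
\end{mainthm}

For $k=1$, such a diffeomorphism makes the stabilisations deformation equivalent, see Lemma \ref{lem:k=1}. We do not decide whether this can happen for non-diffeomorphic manifolds, so the Question itself remains open. Combining our results with the known rigidity of stabilisations gives the following.

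\begin{maincor}\label{cor:nonunique}
Let $Y$ be any smooth $4$-manifold homeomorphic to the $K3$ surface. Then $Y\times S^2$ carries infinitely many pairwise deformation inequivalent symplectic forms that restrict to $\sigma$ on every sphere $\{y\}\times S^2$ and have the same cohomology class and first Chern class.
\end{maincor}

These statements follow from a general flexibility theorem, which is our main result.

\begin{mainthm}\label{thm:h}
Let $(M,\Omega)$ be a closed symplectic manifold, $\cF$ a foliation of $M$ of codimension at least $3$, and $\lambda$ a $1$-form on $M$. Suppose there is a path $\{\eta_t\}_{t\in[0,1]}$ of nondegenerate $2$-forms, not necessarily closed, such that
$$\eta_0=\Omega,\qquad \eta_1|_{T\cF}=(\Omega+d\lambda)|_{T\cF},$$
and no tangent space of $\cF$ is coisotropic for any $\eta_t$. Then for every $\eps>0$ there is a diffeomorphism $\phi$ of $M$, isotopic to the identity and moving points by less than $\eps$, with
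$$\bigl\|(\phi^*\Omega-\Omega-d\lambda)|_{T\cF}\bigr\|_{C^0}<\eps.$$
\end{mainthm}

The condition on coisotropic tangent spaces is automatic if $\dim\cF<\frac12\dim M$. For foliations by surfaces we obtain a complete criterion.

\begin{maincor}\label{cor:surfaces}
Let $\cF$ be an oriented $2$-dimensional foliation of a closed symplectic manifold $(M,\Omega)$ of dimension at least $6$. Then $\cF$ is isotopic to a foliation on whose leaves $\Omega$ is positive if and only if
\begin{enumerate}[\normalfont a)]
\item $\Omega$ is cohomologous to a closed form that is positive on $T\cF$, and
\item $\Omega$ is homotopic through nondegenerate forms to a form that is positive on $T\cF$.
\end{enumerate}
\end{maincor}

For a surface bundle, the first condition just says that the fibres have positive area, \cite{Thu76}. As an example, the standard $\CP^3$ is fibred by symplectic spheres over every homotopy $4$-sphere, see Corollary \ref{cor:cp3}.

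\subsection{Background}
Two symplectic manifolds are \emph{deformation equivalent} if, after identifying them by some diffeomorphism, their forms are joined by a path of symplectic forms. The evidence for a positive answer to the Question comes from Gromov--Witten theory, \cite{Rua94,RT97,IP99}. The most general statement is due to Hirschi and Wang.

\begin{theorem}[\cite{HW23}]\label{thm:HW}
If two closed simply-connected symplectic $4$-manifolds with $b_2^+\geq2$ have deformation equivalent stabilisations, then a homeomorphism identifies their Seiberg--Witten invariants.
\end{theorem}

The standard source of symplectic forms with symplectic fibres is Thurston's construction, \cite{Thu76}, which needs a symplectic base. Over a surface it produces every such form up to deformation, since one may add a large multiple of an area form on the base. Over a $4$-manifold there are further examples, such as the twistor spaces of \cite{Rez93,FP09}. Theorem \ref{thm:base} and Corollary \ref{cor:nonunique} show that even a trivial sphere bundle has many.

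For a single submanifold, the flexibility in Theorem \ref{thm:h} goes back to Gromov's $h$-principle for isosymplectic embeddings of codimension at least four, \cite[\S 3.4.2]{Gro86}; see also \cite[Chapter 12]{EM02}. Datta and Islam proved versions for leafwise immersions of foliated manifolds, \cite{DI07}, and for submersions of open manifolds, \cite{DI09}. Bertelson, \cite{Ber02}, constructed leafwise symplectic forms on foliations that are open in a suitable sense. In our problem the manifold is closed and the map must be a diffeomorphism, so the leaves have to stay disjoint and keep filling $M$. We know of no earlier $h$-principle in this setting.

\subsection{Strategy of proof.}
The basic move, in \S\ref{sec:corrugation}, is a diffeomorphism that preserves the level sets of a function $\ell$ and shakes them with amplitude $h$ and frequency $h^{-2}$. It is $C^1$-small on each level set, which is why it is invertible. Its quadratic term has the effect of adding a prescribed form $df\wedge d\ell$, at the cost of a very large change in certain other components of $\Omega$. It is modelled on the twist of Nash, \cite{Nas54}, and on Gromov's symplectic version of that twist.

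The difficulty is to iterate. Each move requires a transversality condition on $\ell$, and the large terms of earlier moves could destroy it. However, if $\ell$ is constant along a foliation with tangent bundle $W$, then the condition only involves the contractions $\iota_w\Omega$ for $w\in W$, and these stay under control. This lets us follow whole paths of forms for a fixed $W$, and we apply it to hyperplane fields $W\subset T\cF$ in one chart after another. To pass from one $W$ to the next we use the formal homotopy, together with the convex integration lemma of \S\ref{sec:formal}. That lemma is in the spirit of McDuff's work on closed forms of maximal rank, \cite{McD87}. Theorem \ref{thm:h} is proved in \S\ref{sec:proof} and the applications in \S\ref{sec:applications}.

Throughout, $M$ is a closed connected manifold of dimension $2n$ with a fixed Riemannian metric, and $\Diff_0(M)$ is the group of diffeomorphisms isotopic to the identity. Closeness of forms refers to the $C^0$-norm. All paths are smooth, and concatenations are reparametrised accordingly.

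\section{Corrugations}\label{sec:corrugation}

\subsection{Linear algebra}
Let $T$ be a vector space of dimension $2n$. Given a subspace $W\subset T$ with annihilator $W^\circ\subset T^*$, set
$$I_W:=W^\circ\wedge T^*,\qquad I^2_W:=\Lambda^2W^\circ.$$
Thus $I_W$ consists of the $2$-forms with $\zeta|_W=0$, and $I_W^2$ of those with $\iota_w\zeta=0$ for all $w\in W$. If $W$ is a hyperplane in a subspace $V$, then $I^2_W\subset I_V$.

Let $\eta$ be a nondegenerate $2$-form on $T$. For a covector $\theta$, define $\theta^\sharp$ by $\eta(\theta^\sharp,\cdot)=\theta$. Then
\begin{equation}\label{eq:pf}
(\eta+\beta\wedge\theta)^n=(1+\beta(\theta^\sharp))\,\eta^n
\end{equation}
for any covector $\beta$. Write $W^\eta$ for the $\eta$-orthogonal of $W$ and $\rad W:=W\cap W^\eta$. Note that $\theta\in W^\circ$ if and only if $\theta^\sharp\in W^\eta$, and that $\theta$ vanishes on $W^\eta$ if and only if $\theta^\sharp\in W$.

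\begin{definition}
The \emph{normal rank} of $W$ is the rank of $\eta|_{W^\eta}$, that is, the even number
$$\rho(W,\eta):=\codim W-\dim\rad W.$$
\end{definition}

It depends only on $\eta|_W$, it is lower semicontinuous, and it vanishes exactly when $W$ is coisotropic.

\begin{lemma}\label{lem:hyperplane}
Let $W$ be a hyperplane in a subspace $V\subset T$.
\begin{enumerate}[\normalfont a)]
\item If $\rad V\not\subset W$, then $\rho(W,\eta)=\rho(V,\eta)+2$ and $\rad W\subset\rad V$.
\item If $\rad V\subset W$, then $\rho(W,\eta)=\rho(V,\eta)$ and $\rad W\not\subset\rad V$.
\end{enumerate}
If $\codim V\geq3$ and $V$ is not coisotropic, then $V^*$ has a basis consisting of covectors whose kernels have normal rank at least $4$.
\end{lemma}

\begin{proof}
If $v\in\rad V\setminus W$, then $V=W\oplus\bR v$ and $\rad V=\rad W\oplus\bR v$, which gives a). If $\rad V\subset W$, then $\rad V\subset\rad W$, so $\rho(W,\eta)\leq\rho(V,\eta)+1$. As $V^\eta\subset W^\eta$, we also have $\rho(W,\eta)\geq\rho(V,\eta)$. By parity the two agree, and then $\dim\rad W=\dim\rad V+1$.

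For the last claim, if $\rad V\neq0$, take a basis of covectors that do not vanish on $\rad V$ and apply a). If $\rad V=0$, then $\rho(V,\eta)=\codim V$ is even, hence at least $4$, and any basis will do.
\end{proof}

\subsection{The basic move}
Let $W$ be an integrable subbundle of $TU$, where $U\subset M$ is open. A \emph{transverse coordinate} is a coordinate function $\ell\colon O\to\bR$ of a foliation chart $O\subset U$ that is constant along $W$.

\begin{definition}
A transverse coordinate $\ell$ is \emph{admissible} for a nondegenerate form $\eta$ at a point if, at that point, $\rho(W,\eta)\geq4$ and $d\ell$ does not vanish on $W^\eta$.
\end{definition}

This is an open condition on the point and on $\eta$. If two nondegenerate forms differ by an element of $I^2_W$, they have the same orthogonal of $W$, and hence the same admissible coordinates.

\begin{proposition}\label{prop:corrugation}
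Let $\Omega$ be a symplectic form on $M$, let $f\in C^\infty_c(O)$, and suppose $\ell$ is admissible for $\Omega$ on $\supp f$. For every $\eps>0$ there is $\psi\in\Diff_0(M)$, moving points by less than $\eps$, such that
$$\psi^*\Omega=\Omega+\beta\wedge d\ell+\delta,$$
where $\beta$ and $\delta$ are compactly supported in $O$, $\beta|_W=df|_W$ and $\|\delta\|_{C^0}<\eps$.
\end{proposition}

\begin{proof}
We work in the chart, with coordinates $(u,y,\ell)$ such that $W$ is spanned by the $\partial_{u_i}$. Write $D$ for the coordinate derivative and $\Sigma:=\ker d\ell$. Shrink $O$ so that $\ell$ is admissible everywhere. Then $\Sigma+W^\Omega=TO$, which has two consequences. First, the map
\begin{equation}\label{eq:onto}
\Sigma\to W^*,\qquad v\mapsto\Omega(\cdot,v)|_W,
\end{equation}
is surjective. Second, its kernel $K:=\Sigma\cap W^\Omega$ is a hyperplane subbundle of $W^\Omega$. Since $\Omega$ has rank at least $4$ on $W^\Omega$, it is nonzero on every fibre of $K$.

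Hence $K$ has local sections $a,b$ with $\Omega(a,b)=1$ near each point. Using cut-off functions whose squares sum to $1$ on $\supp f$, we find compactly supported sections $a_1,b_1,\dots,a_r,b_r$ of $K$ with
$$\sum_{j=1}^r j\,\Omega(a_j,b_j)=2f.$$
For $p\in O$ and $\tau\in\bR/2\pi\bZ$ set
$$\gamma(p,\tau):=\sum_{j=1}^r\bigl(a_j(p)\cos j\tau+b_j(p)\sin j\tau\bigr)\in K_p.$$
Denote $\partial_\tau$ by a dot and define a $\tau$-dependent section $Q$ of $W^*$ by
$$Q(w):=(D_\gamma\Omega)(w,\dot\gamma)+\Omega(D_w\gamma,\dot\gamma).$$
Its mean over $\tau$ is
$$\sum_j\frac j2\Bigl((D_{a_j}\Omega)(w,b_j)-(D_{b_j}\Omega)(w,a_j)+\Omega(D_wa_j,b_j)+\Omega(a_j,D_wb_j)\Bigr).$$
As $d\Omega=0$, the first two terms in the bracket add up to $(D_w\Omega)(a_j,b_j)$. The mean is therefore
$$\sum_j\frac j2\,D_w\bigl(\Omega(a_j,b_j)\bigr)=df(w).$$
So $df|_W-Q$ has a periodic primitive in $\tau$. Applying a right inverse of \eqref{eq:onto}, we obtain $g(p,\tau)\in\Sigma$, periodic in $\tau$ and compactly supported in $p$, with
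\begin{equation}\label{eq:corrector}
\Omega(w,\dot g)=df(w)-Q(w)\qquad\text{for all }w\in W.
\end{equation}

For small $h>0$ define
$$\psi(p):=p+h\,\gamma\bigl(p,\ell(p)/h^2\bigr)+h^2g\bigl(p,\ell(p)/h^2\bigr).$$
This map preserves $\ell$ and is the identity outside a fixed compact subset of $O$. On each level set of $\ell$ it differs from the identity by $O(h)$ in the $C^1$-norm. Thus it is a diffeomorphism of each level set, and hence of $O$. The same is true of its convex combinations with the identity, so it extends to an element of $\Diff_0(M)$.

For $v\in\Sigma$ we have, uniformly in $p$,
\begin{align*}
d\psi(v)&=v+hD_v\gamma+O(h^2),\\
d\psi(\partial_\ell)&=h^{-1}\dot\gamma+\partial_\ell+\dot g+O(h),\\
\Omega_{\psi(p)}&=\Omega_p+hD_\gamma\Omega+O(h^2).
\end{align*}
Hence $\psi^*\Omega|_\Sigma=\Omega|_\Sigma+O(h)$, while for $w\in W$,
$$\psi^*\Omega(w,\partial_\ell)=h^{-1}\Omega(w,\dot\gamma)+\Omega(w,\partial_\ell)+\Omega(w,\dot g)+Q(w)+O(h).$$
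The first term vanishes because $\dot\gamma\in W^\Omega$. By \eqref{eq:corrector}, the rest is $\Omega(w,\partial_\ell)+df(w)+O(h)$. It follows that all coefficients of $\psi^*\Omega-\Omega-df\wedge d\ell$ are $O(h)$, except possibly the coefficients $c_i$ of $dy_i\wedge d\ell$. We conclude by setting $\beta:=df+\sum_ic_i\,dy_i$ and taking $h$ small.
\end{proof}

\section{From formal to holonomic paths}\label{sec:formal}

A subset of an affine space is \emph{ample} if the convex hull of each of its path components is the whole space. The empty set is ample. We use Gromov's convex integration theorem in the following form; see \cite[\S 2.4.3]{Gro86} or \cite[Theorem 18.4.1]{EM02}.

\begin{theorem}[Gromov]\label{thm:ci}
Let $G\to P$ be a vector bundle and $\mathcal R\subset J^1G$ an open set. Suppose that for every $p\in P$ and every nonzero $\xi\in T^*_pP$, the set $\mathcal R$ meets each affine subspace of $J^1_pG$ parallel to $\xi\otimes G_p$ in an ample set. Then any section of $\mathcal R$ that is holonomic near a closed set $C\subset P$ is homotopic to a holonomic section, through sections of $\mathcal R$ and relative to a neighbourhood of $C$.
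\end{theorem}

\begin{proposition}\label{prop:holonomic}
Let $U\subset M$ be open, let $A\subset T^*U$ be the annihilator of an integrable subbundle, and let $E\subset\Lambda^2T^*U$ be a subbundle such that $E':=T^*U\wedge A+E$ is a subbundle. Let $\cO\subset\Lambda^2T^*U$ be an open set which, for all $p\in U$ and $\xi\in T_p^*U$, meets each affine subspace parallel to $\xi\wedge A_p+E_p$ in an ample set. Suppose $\{\alpha_t\}_{t\in\bR}$ and $\{\eta_t\}_{t\in\bR}$ are families of $2$-forms such that
\begin{itemize}
\item $\eta_t$ takes values in $\cO$,
\item $\eta_t-\alpha_t$ takes values in $E'$,
\item $\eta=\alpha$ near a closed set $C\subset U\times\bR$.
\end{itemize}
Then $\eta$ is homotopic, through families with these three properties, to a family of the form $\alpha_t+d\mu_t+\zeta_t$, where $\mu_t$ and $\zeta_t$ are sections of $A$ and $E$ that vanish near $C$.
\end{proposition}

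\begin{proof}
Let $P:=U\times\bR$ and $G:=A\oplus(TP\otimes E)$, and choose a connection $\nabla$ on $TP\otimes E$. Consider the linear first order operator
$$L(\mu,x):=d_U\mu+\operatorname{tr}\nabla x,$$
where $d_U$ is the exterior derivative along $U$ and the trace contracts $T^*P$ with $TP$. By the Frobenius theorem it takes values in $E'$. Its symbol at a nonzero covector $\xi+c\,dt$ has image $\xi\wedge A+E$. In particular, $L$ defines a surjective bundle map $J^1G\to E'$.

Let $\mathcal R$ be the set of jets $j$ with $\alpha+Lj\in\cO$. The preimage of an ample set under an affine surjection is ample, so Theorem \ref{thm:ci} applies to $\mathcal R$. A right inverse of $L$ sends $\eta-\alpha$ to a section of $\mathcal R$ that vanishes near $C$. Deform it to the $1$-jet of a section $(\mu,x)$ and set $\zeta:=\operatorname{tr}\nabla x$.
\end{proof}

We will apply this twice, and the next lemma checks the hypothesis in both cases.

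\begin{lemma}\label{lem:ample}
Let $V\subset T$ be a subspace of codimension $q\geq3$ and let $\xi\in T^*$.
\begin{enumerate}[\normalfont a)]
\item The set of nondegenerate forms with $\rho(V,\cdot)\geq2$ meets every affine subspace parallel to $\xi\wedge T^*+I_V$ in an ample set.
\item If $W\subset V$ is a hyperplane, the set of nondegenerate forms with $\rho(W,\cdot)\geq4$ meets every affine subspace parallel to $\xi\wedge V^\circ+I^2_W$ in an ample set.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a form $\eta$ in the intersection and let $H$ be the convex hull of its path component. It is open in the affine subspace. An open convex set that contains a line is invariant under translations along that line. So the directions of the lines in $H$ form a vector space $L$, and we must show that $L$ contains all directions.

a) Choose a complement $N$ of $V$ and let $GL^+(N)$ act on $T=V\oplus N$. This connected group preserves nondegeneracy and restrictions to $V$, so it preserves $H$. As $q\geq3$, the group $SO(N)$ fixes no nonzero element of $I_V=(V^*\otimes N^*)\oplus\Lambda^2N^*$. Averaging over $SO(N)$ shows that the component $\eta_V\in\Lambda^2V^*$ of $\eta$ lies in $H$. Since $H$ is open and invariant under dilations of $N$, it contains $\eta_V+I_V$. Thus $I_V\subset L$, and we are done if $\xi|_V=0$.

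Otherwise let $W:=V\cap\ker\xi$ and fix $v\in V\setminus W$. As $V^\eta\not\subset V$, we may change $\xi$ by an element of $V^\circ$ so that $\xi^\sharp\notin V$. Any covector $\beta$ can then be changed by an element of $V^\circ$ so that $\beta(\xi^\sharp)=0$. These changes alter $\beta\wedge\xi$ only by elements of $I_V$. By \eqref{eq:pf}, the line $\eta_t:=\eta+t\,\beta\wedge\xi$ consists of nondegenerate forms. It suffices to show that $\rho(V,\eta_t)\geq2$ for all $t$, for a dense set of values of $\beta|_V$.

Along the line, $R:=\rad W$ and $\rho(W,\eta_t)\geq2$ are constant. If $\rho(W,\eta)\geq4$, Lemma \ref{lem:hyperplane} gives the claim for every $\beta$. If $\rho(W,\eta)=2$, then $\dim R=q-1\geq2$. By the same lemma, $\rho(V,\eta_t)\geq2$ exactly when
$$\eta_t(v,\cdot)|_R=\eta(v,\cdot)|_R-t\,\xi(v)\beta|_R$$
is nonzero. This holds for $t=0$, and so it holds for all $t$ whenever $\beta|_R$ is not a multiple of $\eta(v,\cdot)|_R$. The latter condition is dense.

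b) Let $S:=W^\eta/\rad W$, so that $\dim S\geq4$. For $\zeta\in I^2_W$, the form $\eta+\zeta$ induces a form on $S$. Every $2$-form on $S$ arises in this way, because $S$ injects into $T/W$. If $\eta+\zeta$ is nondegenerate, then so is the induced form. Conversely, a vector $w$ in the kernel of $\eta+\zeta$ lies in $W^\eta$. If the induced form is nondegenerate, then $w\in W$, so $\iota_w\eta=\iota_w(\eta+\zeta)=0$ and $w=0$. Each component of the set of nondegenerate forms on $S$ is an open cone invariant under $SO(S)$. By averaging, its convex hull contains $0$, and hence is all of $\Lambda^2S^*$. Therefore $I^2_W\subset L$.

Now let $\mu\in V^\circ$ with $\mu^\sharp\notin W$, and choose $\xi'\in\xi+W^\circ$ with $\xi'(\mu^\sharp)=0$. By \eqref{eq:pf}, the forms $\eta+t\,\xi'\wedge\mu$ are nondegenerate, and they all have the same restriction to $W$. As $(\xi'-\xi)\wedge\mu\in I^2_W$, we obtain $\xi\wedge\mu\in L$. Finally, $V^\eta$ is a hyperplane in $W^\eta$ and $\dim S\geq4$, so $V^\eta\not\subset W$. Hence such $\mu$ span $V^\circ$.
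\end{proof}

\section{From paths to isotopies}\label{sec:proof}

In this section we prove Theorem \ref{thm:h}. The forms produced by corrugation are not close to any form given in advance, so we compare them up to homotopy in the components that we do not control.

\begin{definition}
Let $E\subset\Lambda^2T^*U$ be a subbundle over an open set $U\subset M$. An \emph{$E$-path} is a path of nondegenerate $2$-forms on $M$ whose derivative is a section of $E$ supported in a fixed compact subset of $U$. A nondegenerate form $\eta$ is \emph{$E$-attainable} from a symplectic form $\Omega$ if for every $\eps>0$ there exist $\phi\in\Diff_0(M)$, moving points by less than $\eps$, and an $E$-path from $\phi^*\Omega$ to a form within $\eps$ of $\eta$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\eta$ be $E$-attainable from $\Omega$ and let $\eta+\kappa$ be nondegenerate. Suppose that whenever a form $\eta'$ sufficiently close to $\eta$ is joined by an $E$-path to a symplectic form $\Omega'$, the form $\eta'+\kappa$ is $E$-attainable from $\Omega'$. Then $\eta+\kappa$ is $E$-attainable from $\Omega$. In particular, $E$-attainability is preserved along $E$-paths.
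\end{lemma}

\begin{proof}
Given a small $\eps$, choose $\phi$ and an $E$-path from $\Omega':=\phi^*\Omega$ to some $\eta'$ within $\eps$ of $\eta$. Then choose $\psi$ and an $E$-path from $\psi^*\Omega'=(\phi\circ\psi)^*\Omega$ to a form within $\eps$ of $\eta'+\kappa$. This verifies the definition with $2\eps$. If $\eta$ and $\eta+\kappa$ are joined by an $E$-path, then its translate by $\eta'-\eta$ is an $E$-path for $\eta'$ close to $\eta$, so the hypothesis holds.
\end{proof}

\subsection{Transverse changes}
Fix an integrable subbundle $W\subset TU$ and a symplectic form $\Omega$ on $M$.

\begin{lemma}\label{lem:step}
Let $\eta$ be $I^2_W$-attainable from $\Omega$, let $\ell\colon O\to\bR$ be a transverse coordinate, and let $f\in C_c^\infty(O)$. Suppose that $\ell$ is admissible for $\eta$ on $\supp f$ and that $\eta+t\,df\wedge d\ell$ is nondegenerate for $t\in[0,1]$. Then $\eta+df\wedge d\ell$ is $I^2_W$-attainable from $\Omega$.
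\end{lemma}

\begin{proof}
The two conditions are open in $\eta$. By Lemma \ref{lem:reduction}, we may thus assume that there is an $I^2_W$-path $\eta^\tau$ from $\eta^0=\eta$ to $\eta^1=\Omega$. Then $\ell$ is admissible on $\supp f$ for every $\eta^\tau$. Apply Proposition \ref{prop:corrugation} to get
$$\psi^*\Omega=\eta^1+\delta+\beta\wedge d\ell.$$
Take $\delta$ so small that the forms $\eta^\tau+\delta$ and $\eta+\delta+df\wedge d\ell$ are nondegenerate and induce the orientation of $\Omega$, and that $\ell$ is admissible on $\supp f$ for all $\eta^\tau+\delta$.

Let $Z^\tau$ be the vector field dual to $d\ell$ with respect to $\eta^\tau+\delta$. By admissibility, $Z^\tau\notin W$ near $\supp f$. There, let $\beta^\tau$ be the $1$-form that equals $df$ on $W$ and vanishes on $Z^\tau$ and on the Riemannian orthogonal complement of $W\oplus\bR Z^\tau$. It extends by zero to $M$. By \eqref{eq:pf}, the forms
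$$\kappa^\tau:=\eta^\tau+\delta+\beta^\tau\wedge d\ell$$
are nondegenerate and induce the orientation of $\Omega$. They form an $I_W^2$-path, since $\partial_\tau\beta^\tau$ and $d\ell$ both annihilate $W$.

Consider the straight segments from $\psi^*\Omega$ to $\kappa^1$ and from $\kappa^0$ to $\eta+\delta+df\wedge d\ell$. Their directions $(\beta^1-\beta)\wedge d\ell$ and $(df-\beta^0)\wedge d\ell$ lie in $I^2_W$. By \eqref{eq:pf}, the top power is affine along each segment, and it is positive at both ends. So both segments are $I^2_W$-paths. We have joined $\psi^*\Omega$ to $\eta+df\wedge d\ell+\delta$, where $\delta$ and the displacement of $\psi$ are as small as we like.
\end{proof}

\begin{proposition}\label{prop:transverse}
Suppose $\rho(W,\Omega)\geq4$ on $U$. Let
$$\eta_t=\Omega+d\nu_t+\zeta_t,\qquad t\in[0,1],$$
be a path of nondegenerate forms, where $\nu_t$ and $\zeta_t$ are sections of $W^\circ$ and $I^2_W$ that vanish for $t=0$ and are supported in a fixed compact set $C\subset U$. Then $\eta_1$ is $I^2_W$-attainable from $\Omega$.
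\end{proposition}

\begin{proof}
Since $\eta_0=\Omega$ is attainable, it suffices to show that attainability of $\eta_t$ is locally constant in $t$. As $W$ is integrable, $\eta_t|_W=\Omega|_W$, so $\rho(W,\eta_t)\geq4$.

Fix $t_0$. At each point, the elements of $W^\circ$ that vanish on $W^{\eta_{t_0}}$ form a proper subspace, so $W^\circ$ has a basis outside of it. We can therefore cover $C$ by finitely many foliation charts all of whose transverse coordinates are admissible for $\eta_{t_0}$. List all these coordinates as $\ell_1,\dots,\ell_r$. Using a fixed partition of unity, write
$$\nu_{t'}-\nu_t=\sum_{i=1}^rf_i\,d\ell_i,$$
where $f_i$ is supported in a fixed compact subset of the domain of $\ell_i$ and $\|f_i\|_{C^1}=O(|t'-t|)$. Then
$$\eta_{t'}=\eta_t+\sum_{i=1}^rdf_i\wedge d\ell_i+(\zeta_{t'}-\zeta_t).$$
If $t$ and $t'$ are close to $t_0$, the broken line obtained by adding these terms one at a time stays close to $\eta_{t_0}$. Lemma \ref{lem:step} thus applies to each of the first $r$ terms, and adding the last one is an $I^2_W$-path. So if $\eta_t$ is attainable, then so is $\eta_{t'}$.
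\end{proof}

\subsection{Leafwise changes}
From now on, $V=T\cF$ is the tangent bundle of a foliation of $M$ of codimension at least $3$. Note that an $I_V$-path is a path of nondegenerate forms with constant restriction to $V$.

\begin{lemma}\label{lem:leafwise}
Let $\eta$ be $I_V$-attainable from $\Omega$. Let $s$ be a function on an open set $U$ with $ds|_V$ nowhere zero, let $W:=V\cap\ker ds$, and let $f\in C^\infty_c(U)$. Suppose that $\rho(W,\eta)\geq4$ on $\supp f$ and that $\eta+t\,df\wedge ds$ is nondegenerate for $t\in[0,1]$. Then $\eta+df\wedge ds$ is $I_V$-attainable from $\Omega$.
\end{lemma}

\begin{proof}
The two conditions are open in $\eta$. By Lemma \ref{lem:reduction}, we may assume that there is an $I_V$-path $\eta^\tau$ from $\eta^0=\eta$ to $\eta^1=\Omega$. Shrink $U$ so that $\rho(W,\eta)\geq4$ on all of $U$. The same then holds for every nondegenerate form that agrees with $\eta$ on $W$, in particular for $\Omega$.

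Choose $\chi\colon M\to[0,1]$ equal to $1$ on $\supp f$ and supported in a relatively compact open subset $U'$ of $U$. Choose $a,b\colon\bR\to[0,1]$ such that $a$ rises from $0$ to $1$ on $[\frac18,\frac38]$, $b$ rises from $0$ to $1$ on $[\frac58,\frac78]$, and both are locally constant elsewhere. Define
$$\kappa_t(p):=\eta^{1-a(t)\chi(p)}(p)+b(t)\,(df\wedge ds)(p),\qquad \alpha_t:=\Omega+b(t)\,df\wedge ds.$$
The forms $\kappa_t$ are nondegenerate and agree with $\eta$ on $W$. The difference $\kappa_t-\alpha_t$ lies in $I_V$ and vanishes near
$$C:=\bigl(U\times(-\infty,0]\bigr)\cup\bigl((U\setminus U')\times\bR\bigr).$$
Moreover, $\tau\mapsto\eta^{\tau(1-\chi)}+df\wedge ds$ is an $I_V$-path from $\eta+df\wedge ds$ to $\kappa_1$.

Apply Proposition \ref{prop:holonomic} with $A=V^\circ$ and $E=I^2_W$, so that $E'=I_V$, and with the open set of Lemma \ref{lem:ample}b). We obtain nondegenerate forms
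$$\kappa'_t=\Omega+d\bigl(b(t)f\,ds+\mu_t\bigr)+\zeta_t,$$
where $\mu_t$ and $\zeta_t$ are sections of $V^\circ$ and $I^2_W$ that are supported in $U'$ and vanish for $t=0$. At $t=1$, the homotopy given by that proposition is an $I_V$-path from $\kappa_1$ to $\kappa_1'$.

The bundle $W$ is integrable and is annihilated by $b(t)f\,ds+\mu_t$. By Proposition \ref{prop:transverse}, $\kappa_1'$ is $I^2_W$-attainable from $\Omega$. As $I^2_W\subset I_V$, it is also $I_V$-attainable. Since it is joined to $\eta+df\wedge ds$ by an $I_V$-path, Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Reparametrise $\eta_t$ to be constant near $t=0$ and $t=1$, and extend it constantly to $\bR$. Write $\eta_1=\Omega+d\lambda+\zeta$ with $\zeta$ a section of $I_V$. Set $\alpha_t:=\Omega+c(t)(d\lambda+\zeta)$, where $c=0$ near $(-\infty,0]$ and $c=1$ near $[1,\infty)$. Apply Proposition \ref{prop:holonomic} with $U=M$, $A=T^*M$, $E=I_V$, $C=M\times(\bR\setminus(0,1))$ and the open set of Lemma \ref{lem:ample}a). This replaces the path by one of the form
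$$\eta_t=\Omega+d\lambda_t+\zeta_t,\qquad\zeta_t|_V=0,$$
with the same endpoints, and along which $V$ is still nowhere coisotropic.

We claim that $I_V$-attainability of $\eta_t$ from $\Omega$ is locally constant in $t$. Fix $t_0$. By Lemma \ref{lem:hyperplane}, $M$ is covered by finitely many foliation charts in which every leafwise coordinate $s$ satisfies $\rho(V\cap\ker ds,\eta_{t_0})\geq4$. List all these coordinates as $s_1,\dots,s_r$. Using a fixed partition of unity, write
$$(\lambda_{t'}-\lambda_t)|_V=\sum_{i=1}^rf_i\,ds_i|_V,$$
where $f_i$ is supported in a fixed compact subset of the domain of $s_i$ and $\|f_i\|_{C^1}=O(|t'-t|)$. Since $V$ is integrable,
$$\eta_{t'}-\eta_t-\sum_{i=1}^rdf_i\wedge ds_i$$
is a section of $I_V$, and its norm is $O(|t'-t|)$. For $t$ and $t'$ close to $t_0$, we can therefore pass from $\eta_t$ to $\eta_{t'}$ by $r$ applications of Lemma \ref{lem:leafwise} followed by an $I_V$-path. This proves the claim.

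It follows that $\eta_1$ is $I_V$-attainable from $\Omega$. The restriction to $V$ is constant along $I_V$-paths, so $\phi^*\Omega|_V$ can be made arbitrarily close to $\eta_1|_V=(\Omega+d\lambda)|_V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
If $\phi_t$ is an isotopy with $\phi_1^*\Omega$ positive on $T\cF$, then the path $\phi_t^*\Omega$ gives both conditions. Conversely, let $\Omega+d\lambda$ and $\eta_1$ be the forms provided by a) and b). After multiplying $\eta_1$ by a positive function, they agree on $T\cF$. A plane is never coisotropic in dimension at least $6$, so Theorem \ref{thm:h} applies. For small $\eps$, the form $\Omega$ is positive on the leaves of $\phi(\cF)$.
\end{proof}

\section{Fibrations of stabilised $4$-manifolds}\label{sec:applications}

For fibre bundles, Theorem \ref{thm:h} can be improved in two ways. The form on the fibres can be prescribed exactly, or the connection can be prescribed approximately as well.

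\begin{theorem}\label{thm:bundles}
Let $(M,\Omega)$ be a closed symplectic manifold and $M\to B$ a fibre bundle with connected fibre $F$, vertical bundle $V$ and $\dim B\geq4$. Let $\Omega'$ be a closed form that is cohomologous to $\Omega$ and nondegenerate on $V$. Suppose $\Omega$ is homotopic to a form that agrees with $\Omega'$ on $V$, through nondegenerate forms for which $V$ is nowhere coisotropic.
\begin{enumerate}[\normalfont a)]
\item There is $\phi\in\Diff_0(M)$ with $\phi^*\Omega|_V=\Omega'|_V$.
\item If $H^1(F;\bR)=0$, then for every $\eps>0$ there is $\phi\in\Diff_0(M)$ with $|\iota_v(\phi^*\Omega-\Omega')|\leq\eps|v|$ for all $v\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) By Theorem \ref{thm:h}, we may assume that the forms $\Omega_t:=(1-t)\Omega'+t\Omega$ are nondegenerate on $V$ for $t\in[0,1]$. Write $\Omega-\Omega'=d\nu$ and let $\psi_t$ be the flow of the vertical vector field $Z_t$ defined by $(\iota_{Z_t}\Omega_t+\nu)|_V=0$. By Moser's argument on each fibre, $\psi_t^*\Omega_t|_V$ is constant.

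b) By a), we may assume that $\Omega|_V=\Omega'|_V$. Write $\Omega'=\Omega+d\nu$. Then $\nu$ is closed on each fibre, hence exact. Its fibrewise primitives of mean zero form a smooth function on $M$. Subtracting the differential of this function, we arrange that $\nu|_V=0$.

Let $p_t\colon TM\to V$ be the projection along the orthogonal of $V$ with respect to $\Omega+t\,d\nu$. The form $\kappa:=\Omega-p_0^*(\Omega|_V)$ has kernel exactly $V$, so
$$\eta_t:=p_t^*(\Omega|_V)+\kappa$$
is nondegenerate. We have $\eta_0=\Omega$ and $\iota_v\eta_t=\iota_v(\Omega+t\,d\nu)$ for $v\in V$. Thus $\eta_t-\Omega-t\,d\nu$ is a section of $I^2_V$. Since $\rho(V,\Omega)=\dim B\geq4$, Proposition \ref{prop:transverse} applies with $U=M$ and $W=V$. So $\eta_1$ is $I^2_V$-attainable from $\Omega$. As contractions with vertical vectors are constant along $I_V^2$-paths, the claim follows.
\end{proof}

We now collect the topological input, which is classical.

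\begin{lemma}\label{lem:topology}
Let $f\colon Y\to X$ be an orientation-preserving homeomorphism of closed simply-connected smooth $4$-manifolds, and let $\eta_X$ and $\eta_Y$ be nondegenerate $2$-forms inducing the orientations, with $f^*c_1(\eta_X)=c_1(\eta_Y)$. Then there is a diffeomorphism $\Psi\colon Y\times S^2\to X\times S^2$, inducing the same map on cohomology as $f\times\id$, such that $\Psi^*(\eta_X\oplus\sigma)$ is homotopic to $\eta_Y\oplus\sigma$ through nondegenerate forms.
\end{lemma}

\begin{proof}
Every isometry between the intersection forms is induced by a smooth $h$-cobordism, \cite{Wal64,Kre01}. Take one that induces $f^*$. Its product with $S^2$ is a simply-connected $h$-cobordism of dimension $7$, and hence trivial by \cite{Sma62}. This gives $\Psi$.

The two forms on $Y\times S^2$ induce the same orientation and have the same first Chern class. Up to homotopy, they are sections of a bundle with fibre $SO(6)/U(3)\cong\CP^3$, whose only nonzero homotopy group in degrees at most $6$ is $\pi_2=\bZ$. So there is a single obstruction to a homotopy. It lies in $H^2(Y\times S^2;\bZ)$ and twice it is the difference of the Chern classes; see \cite{Wal66}. As this group is torsion-free, the obstruction vanishes.
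\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Let $f\colon Y\to X$ be a homeomorphism and use it to orient $Y$. The class $f^*c_1(\omega)$ is characteristic and its square is $2\chi(Y)+3\operatorname{sign}(Y)$. By Wu's theorem, \cite[\S 1.4]{GS99}, it is the first Chern class of a nondegenerate $2$-form $\eta_Y$. Take $\Psi$ as in Lemma \ref{lem:topology} and a closed form $\alpha$ on $Y$ in the class $f^*[\omega]$. Apply Theorem \ref{thm:bundles} to $Y\times S^2\to Y$ with
$$\Omega:=\Psi^*(\omega\oplus\sigma),\qquad\Omega':=\alpha\oplus\sigma,$$
and the homotopy from $\Omega$ to $\eta_Y\oplus\sigma$. The fibres are not coisotropic for dimension reasons. Taking $\Phi:=\Psi\circ\phi$ gives b) and c).

Conversely, suppose $Y\times S^2$ and $X\times S^2$ are diffeomorphic. Then $Y$ is simply connected. Comparing $b_2$, $w_2$ and the divisibility of $p_1$ shows that the two intersection forms have the same rank, parity and signature, for a suitable orientation of $Y$. They are isomorphic by the classification of indefinite forms and by \cite{Don83}, so $Y$ is homeomorphic to $X$ by \cite{Fre82}.
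\end{proof}

The next two lemmas provide the examples and explain why one stabilisation behaves differently.

\begin{lemma}\label{lem:family}
There is an infinite sequence of symplectic $4$-manifolds homeomorphic to the $K3$ surface, with pairwise inequivalent Seiberg--Witten invariants, any two of which are related by a homeomorphism that identifies the symplectic classes and the first Chern classes.
\end{lemma}

\begin{proof}
Let $E$ be a K\"ahler elliptic $K3$ surface with fibre $T$ and section $S$. For a fibred knot $K$ of genus $2$ with zero surgery $N_K$, let $X_K$ be the symplectic sum of $E$ and $S^1\times N_K$ along $T$ and $S^1\times(\text{meridian})$. By \cite{FS98}, $X_K$ is simply connected, its canonical class is dual to $4[T]$, and its nonzero Seiberg--Witten invariants are the nonzero coefficients of the Alexander polynomial of $K$. These coefficients are unbounded as $K$ varies, by \cite{Bur66}.

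The group $H_2(X_K;\bZ)$ is the direct sum of $[T]^\perp$, which is carried by $E\setminus T$, and the span of a surface $S_K$ obtained from $S$ by replacing a disc with a fibre surface of $K$. Sending $[S_K]$ to $[S]$ defines an isometry with $H_2(E;\bZ)$. Give the fibre of $N_K$ area $1$, choose the monodromy to preserve area and to be the identity on a disc of area $\frac12$, and use the same gluing region for all $K$. Then the symplectic areas of $S_K$ and of the classes in $[T]^\perp$ do not depend on $K$. The resulting isometries are realised by homeomorphisms, \cite{Fre82}.
\end{proof}

\begin{lemma}\label{lem:k=1}
Let $(X,\omega)$ be a closed symplectic $4$-manifold. If a symplectic form $\Omega$ on $X\times S^2$ restricts to $\omega$ on every slice $X\times\{z\}$, then it is deformation equivalent to $\omega\oplus\sigma$.
\end{lemma}

\begin{proof}
After a reflection of $S^2$ if necessary, $\Omega$ induces the product orientation. Let $\Omega_r:=(1-r)\Omega+r(\omega\oplus\sigma)$ for $r\in[0,1]$. Then
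$$(\Omega_r+t\sigma)^3=\Omega_r^3+3t\,\omega^2\wedge\sigma.$$
This is positive for all $t\geq0$ if $r\in\{0,1\}$, and for all $r$ if $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
The given homeomorphism $X_1\to X_0$ preserves orientations, as it identifies the symplectic classes. Lemma \ref{lem:topology} yields a diffeomorphism $\Psi\colon X_1\times S^2\to X_0\times S^2$ and a path $\eta_t$ of nondegenerate forms from $\Psi^*(\omega_0\oplus\sigma)$ to the cohomologous form $\omega_1\oplus\sigma$. Consider the path $\eta_t\oplus\sigma^{\oplus(k-1)}$ on $X_1\times(S^2)^k$. For each $t$, the orthogonal of $TX_1$ contains the tangent plane of the last sphere, so $TX_1$ is nowhere coisotropic. Apply Theorem \ref{thm:bundles}a) to the projection onto $(S^2)^k$ with $\Omega'=\omega_1\oplus\sigma^{\oplus k}$, and set $\Phi:=(\Psi\times\id)\circ\phi$.

The infinite family is that of Lemma \ref{lem:family}. For two distinct members, the conclusion with $k=1$ would contradict Lemma \ref{lem:k=1} and Theorem \ref{thm:HW}.
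\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonunique}]
Let $(X_i,\omega_i)$ be the manifolds of Lemma \ref{lem:family}. Choose homeomorphisms $f_i\colon Y\to X_i$ such that $f_i^*[\omega_i]$ and $f_i^*c_1(\omega_i)$ do not depend on $i$. The diffeomorphisms $\Phi_i$ constructed for Theorem \ref{thm:base}b) act on cohomology like $f_i\times\id$. So the forms $\Phi_i^*(\omega_i\oplus\sigma)$ have the same cohomology class and first Chern class. They are pairwise deformation inequivalent by Theorem \ref{thm:HW}; for these manifolds this goes back to \cite{IP99}.
\end{proof}

We end with a nontrivial bundle.

\begin{cor}\label{cor:cp3}
For every homotopy $4$-sphere $Y$ there is a smooth $S^2$-bundle $\CP^3\to Y$ whose fibres are symplectic for the Fubini--Study form.
\end{cor}

\begin{proof}
Choose an orientation and a metric on $Y$, and let $Z\to Y$ be the twistor space, \cite{AHS78}. It has an almost complex structure for which the fibres are complex and $c_1$ is twice the vertical Euler class. For the round $S^4$ this is the standard $\CP^3$. The twistor bundles of $Y$ and $S^4$ have the same Pontryagin number, so they extend to a sphere bundle over an $h$-cobordism between $Y$ and $S^4$. Its total space is trivial as a cobordism by \cite{Sma62}. This gives a diffeomorphism $Z\to\CP^3$ that preserves the orientation, the fibre class and $c_1$. The pullback of the Fubini--Study form has positive area on the fibres, which gives condition a) of Corollary \ref{cor:surfaces}. Condition b) follows from the obstruction theory in the proof of Lemma \ref{lem:topology}.
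\end{proof}

\begin{remark}
In Theorem \ref{thm:base}b) one can choose an almost complex structure on $X\times S^2$, compatible with $\omega\oplus\sigma$, that preserves the tangent planes of the spheres $\Phi(\{y\}\times S^2)$. Thus every smooth structure on the topological manifold $X$ occurs as the leaf space of a foliation of $X\times S^2$ by pseudoholomorphic spheres in the class of the second factor. We do not claim that these spheres are regular or that they exhaust the moduli space.
\end{remark}

\begin{thebibliography}{McD87}

\bibitem[AHS78]{AHS78} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem[Ber02]{Ber02} M. Bertelson, \emph{A $h$-principle for open relations invariant under foliated isotopies}, J. Symplectic Geom. \textbf{1} (2002), 369--425.

\bibitem[Bur66]{Bur66} G. Burde, \emph{Alexanderpolynome Neuwirthscher Knoten}, Topology \textbf{5} (1966), 321--330.

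\bibitem[DI07]{DI07} M. Datta and Md. R. Islam, \emph{Smooth maps of a foliated manifold in a symplectic manifold}, arXiv:0706.3223.

\bibitem[DI09]{DI09} M. Datta and Md. R. Islam, \emph{Submersions on open symplectic manifolds}, Topology Appl. \textbf{156} (2009), 1801--1806.

\bibitem[Don83]{Don83} S. K. Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983), 279--315.

\bibitem[EM02]{EM02} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem[FP09]{FP09} J. Fine and D. Panov, \emph{Symplectic Calabi--Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold}, J. Differential Geom. \textbf{82} (2009), 155--205.

\bibitem[Fre82]{Fre82} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

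\bibitem[FS98]{FS98} R. Fintushel and R. J. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem[Gro86]{Gro86} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[GS99]{GS99} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[HW23]{HW23} A. Hirschi and L. Wang, \emph{On Donaldson's 4-6 question}, arXiv preprint, 2023.

\bibitem[IP99]{IP99} E.-N. Ionel and T. H. Parker, \emph{Gromov invariants and symplectic maps}, Math. Ann. \textbf{314} (1999), 127--158.

\bibitem[Kre01]{Kre01} M. Kreck, \emph{$h$-cobordisms between $1$-connected $4$-manifolds}, Geom. Topol. \textbf{5} (2001), 1--6.

\bibitem[McD87]{McD87} D. McDuff, \emph{Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier \textbf{37} (1987), 107--133.

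\bibitem[MS17]{MS17} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.

\bibitem[Nas54]{Nas54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem[Rez93]{Rez93} A. G. Reznikov, \emph{Symplectic twistor spaces}, Ann. Global Anal. Geom. \textbf{11} (1993), 109--118.

\bibitem[RT97]{RT97} Y. Ruan and G. Tian, \emph{Higher genus symplectic invariants and sigma models coupled with gravity}, Invent. Math. \textbf{130} (1997), 455--516.

\bibitem[Rua94]{Rua94} Y. Ruan, \emph{Symplectic topology on algebraic $3$-folds}, J. Differential Geom. \textbf{39} (1994), 215--227.

\bibitem[Sma62]{Sma62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[Tau94]{Tau94} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

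\bibitem[Thu76]{Thu76} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem[Wal64]{Wal64} C. T. C. Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem[Wal66]{Wal66} C. T. C. Wall, \emph{Classification problems in differential topology. V. On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\end{thebibliography}

\end{document}
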